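\documentclass{article}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Multiplicative chaos for regularized CUE counting statistics by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lambert, Ostrovsky and Simm proved that the normalized exponential of a smoothed mesoscopic counting statistic of a Haar unitary matrix converges to Gaussian multiplicative chaos throughout the subcritical phase. We give a short proof of their theorem. One integration by parts against the eigenvalue density lets us run Kahane's interpolation between the matrix field and a Gaussian field smoothed at the same scale. The errors are controlled by the discrepancy of the eigenvalues. The comparison uses no asymptotics of exponential moments, no barrier events and no second moment method, and it works in the same way for every value of the chaos parameter. It also gives a rate, allows a smaller smoothing scale, and applies at the critical point.
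\end{abstract}

\section{Introduction}

\subsection{Background and results for the CUE}

Gaussian multiplicative chaos (GMC) was introduced by Kahane \cite{Kah85} to give a meaning to the exponential of a log-correlated Gaussian field. Such fields describe the fluctuations of the Circular Unitary Ensemble (CUE), and Webb \cite{Web15} showed that small powers of the CUE characteristic polynomial converge to GMC. His result holds in the $L^2$-phase, where the limiting mass has a finite second moment. Lambert, Ostrovsky and Simm \cite{LOS} reached the whole subcritical phase for smoothed counting statistics. Their theorem is the subject of this paper.

Let $\theta_1,\dots,\theta_N\in[-\pi,\pi)$ be the eigenangles of a Haar distributed $N\times N$ unitary matrix. Fix $0<\alpha<1$, $\ell>0$ and a mollifier $\phi$. By a mollifier we mean a $C^2$ probability density on $\R$ such that
\begin{equation}\label{mollifier}
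\phi',\phi''\in L^1(\R)\qquad\text{and}\qquad \sup_{x\in\R}x^2\phi(x)<\infty .
\end{equation}
This includes the Schwartz densities, which are the mollifiers used for the CUE in \cite[Section~3.2]{LOS}. Put $\phi_\epsilon(x)=\epsilon^{-1}\phi(x/\epsilon)$ and $\chi_u(x)=\pi\1_{|x-u|\le\ell/2}$. The regularized counting statistic and its centered version are
\[
X_{N,\epsilon}(u)=\sum_{j=1}^N(\chi_u*\phi_\epsilon)(N^\alpha\theta_j),\qquad
\overline X_{N,\epsilon}(u)=X_{N,\epsilon}(u)-\E X_{N,\epsilon}(u).
\]
Their Gaussian counterpart is $G_\epsilon=G*\phi_\epsilon$, where $G$ is the centered stationary Gaussian field on $\R$ with covariance
\[
Q(x)=\log\frac1{|x|}+\frac12\log|\ell^2-x^2| .
\]
The field $G_\epsilon$ has a continuous version. Its covariance is $Q_\epsilon=Q*\psi_\epsilon$, where $\psi=\phi*\phi(-\,\cdot)$ and $\psi_\epsilon(x)=\epsilon^{-1}\psi(x/\epsilon)$. For $\gamma>0$, define
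\[
\mu^\gamma_{N,\epsilon}(w)=\int e^{\gamma\overline X_{N,\epsilon}(u)-\frac{\gamma^2}2\Var X_{N,\epsilon}(u)}w(u)\,du,
\qquad
\nu^\gamma_\epsilon(w)=\int e^{\gamma G_\epsilon(u)-\frac{\gamma^2}2Q_\epsilon(0)}w(u)\,du .
\]
The limiting measure is defined by the following classical Gaussian result.

\begin{theorem}[Gaussian chaos \cite{Kah85,RV10,Sha16,Ber17}]\label{th:gauss}
Let $0<\gamma<\sqrt2$. There is a random measure $\nu^\gamma$, the GMC measure of $G$, such that $\nu^\gamma_\epsilon(w)\to\nu^\gamma(w)$ in $L^1(\mathbb P)$ as $\epsilon\to0$, for every bounded measurable $w$ with compact support.
\end{theorem}

As in \cite{LOS}, we take this theorem as the starting point. We prove the following.

\begin{theorem}\label{th:main}
Suppose that $\epsilon_N\to0$ and
\begin{equation}\label{scale}
(\log N)^2\,N^{\alpha-1}\epsilon_N^{-1}\to0 .
\end{equation}
For every $0<\gamma<\sqrt2$ and every bounded measurable $w$ with compact support, $\mu^\gamma_{N,\epsilon_N}(w)$ converges in distribution to $\nu^\gamma(w)$ as $N\to\infty$.
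\end{theorem}

This contains the main theorem of Lambert, Ostrovsky and Simm \cite[Theorem~1.3]{LOS}, where \eqref{scale} is replaced by the stronger condition $N^{\alpha-1}\epsilon_N^{-1}=O(N^{-\kappa})$ for some $\kappa>0$. We obtain it from an inequality at finite $N$.

\begin{theorem}\label{th:comparison}
Let $\gamma>0$ and let $K$ be a compact interval. There is a constant $C=C(\alpha,\gamma,\ell,\phi,K)$ such that, for all $N\ge2$, $0<\epsilon\le1$ and all integrable $w\ge0$ vanishing outside $K$,
\begin{equation}\label{comparison}
\Big|\E e^{-\mu^\gamma_{N,\epsilon}(w)}-\E e^{-\nu^\gamma_\epsilon(w)}\Big|\le C\eta,
\qquad
\eta:=(\log N)^2\big(N^{\alpha-1}\epsilon^{-1}+N^{-\alpha}\big).
\end{equation}
\end{theorem}

There is no restriction on $\gamma$ here, and $C$ does not depend on the size of $w$. As a result the theorem also covers the critical case, about which a question is raised in \cite[Section~1.1]{LOS}; see Remark~\ref{rk:critical}.

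The proof in \cite{LOS} has two parts. The Borodin--Okounkov formula gives uniform asymptotics for mixed exponential moments of the field at several scales. These asymptotics are then used to carry out Berestycki's truncated second moment argument \cite{Ber17} for fields that are only asymptotically Gaussian. The second part is an abstract criterion, which was refined in \cite{CFLW}. The work closest to ours is that of Lambert \cite{Lam21}. He treats smoothed fields of the circular $\beta$-ensembles, obtains the exponential moments from the loop equation and from rigidity under biased measures, and then applies the criterion of \cite{LOS}. We also use the loop equation, but we apply it to a bounded functional of the chaos, which makes both the biased measures and the criterion unnecessary.

Fields without any smoothing are more difficult. For these we refer to \cite{NSW20}, to the martingale approach of \cite{LN24} and, at criticality, to \cite{LNPZ26}. We do not treat them here. Nor do we reprove the abstract criterion of \cite{LOS} or its other results, on moments and on the sine process.

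\subsection{Strategy of the proof}\label{sec:strategy}

A centered Gaussian vector $Z$ with covariance $T$ satisfies $\E[Z_a\Psi(Z)]=\sum_bT_{ab}\E[\partial_b\Psi(Z)]$. We shall see that a vector $Y\in\R^n$ of CUE linear statistics satisfies a perturbed identity,
\begin{equation}\label{stein}
\E\big[(Y_a+R_a)\Psi(Y)\big]=\sum_{b=1}^n\E\big[\tau_{ab}\,\partial_b\Psi(Y)\big],\qquad 1\le a\le n,\quad\Psi\in C^1_b(\R^n),
\end{equation}
where $R$ is a random vector and $\tau$ is a random matrix. The first and second derivatives of the function $y\mapsto\exp(-\sum_ac_ae^{\gamma y_a})$ are bounded in $\ell^1$, uniformly in $n$ and in $c_a\ge0$. To compare its expectations at $Y$ and at $Z$, it is therefore enough to bound the largest entries of $R$ and $\tau-T$.

These bounds come from a single random variable, the discrepancy
\[
D=\sup_{|\theta|\le\pi}\big|\xi\big([-\pi,\theta)\big)\big|,
\qquad\text{where}\qquad
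\xi=\sum_{j=1}^N\delta_{\theta_j}-\frac N{2\pi}\,d\theta .
\]
We write $\xi(g)=\int g\,d\xi$, which is a centered random variable. Since $\xi$ has total mass zero, an integration by parts gives
\begin{equation}\label{koksma}
|\xi(g)|\le D\int_{-\pi}^\pi|g'(\theta)|\,d\theta
\end{equation}
for every absolutely continuous $g:[-\pi,\pi]\to\mathbb C$, periodic or not.

For $2\pi$-periodic functions, norms are taken on $[-\pi,\pi]$ with respect to $d\theta$, and we set
\[
\hat f(k)=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)e^{-ik\theta}d\theta,
\qquad
\langle f,g\rangle=\sum_{k\in\Z}|k|\,\hat f(k)\overline{\hat g(k)} .
\]
Let $\Cl(A,\delta)$ be the set of real periodic functions $f$ with $f''$ absolutely continuous and
\[
\|f'\|_1\le A,\qquad\|f''\|_1\le A\delta^{-1},\qquad\|f'''\|_1\le A\delta^{-2}.
\]
The typical element is the indicator of an arc smoothed at scale $\delta$. The next proposition is all that we need to know about the CUE.

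\begin{proposition}\label{prop:cue}
Let $N\ge2$ and $1/N\le\delta\le1$. The following hold with a constant $C$ depending only on $A$.
\begin{itemize}
\item[\rm(i)] $\E D^2\le C(\log N)^2$.
\item[\rm(ii)] $|\Var\xi(f)-\langle f,f\rangle|\le C/(N\delta)$ for every $f\in\Cl(A,\delta)$.
\item[\rm(iii)] For any $n$ and any $f_1,\dots,f_n\in\Cl(A,\delta)$, the vector $Y_a=\xi(f_a)$ satisfies \eqref{stein} with
\[
\max_a|R_a|\le\frac{CD^2}{N\delta},\qquad
\max_{a,b}\big|\tau_{ab}-\langle f_a,f_b\rangle\big|\le\frac{CD\log N}{N\delta}.
\]
\end{itemize}
\end{proposition}

The tools are not new. Interpolation between two Gaussian chaoses is due to Kahane \cite{Kah85}, and Junnila and Saksman \cite{JS17} used Gaussian comparison to transfer convergence from one regularization to another. Dimension-free interpolation bounds for sums of exponentials appear in \cite{Cha05}, and versions for non-Gaussian vectors satisfying an identity like \eqref{stein} appear in \cite{NPV14} and \cite[Section~4.3]{Koi19}. Lemma~\ref{lem:interpolation} below is a variant of these. The loop equation method goes back to Johansson \cite{Joh98}, and related identities have been combined with Stein's method in \cite{Ful12,Web16,LLW19}. The idea of bounding the error terms of the circular loop equation by the discrepancy is taken from \cite{Lam21}. Part (i) is a standard rigidity estimate, proved as in \cite{MM13}. What we have not found elsewhere is the use of these tools together to compare the chaos of a random matrix directly with a Gaussian chaos.

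\subsection{Overview of the paper}

Section~\ref{sec:proof} derives Theorems~\ref{th:main} and~\ref{th:comparison} from Proposition~\ref{prop:cue}, and Section~\ref{sec:cue} proves the proposition. Theorem~\ref{th:gauss} is usually stated for kernels with no singularity off the diagonal, whereas $Q(\pm\ell)=-\infty$. For completeness, Appendix~\ref{app} checks that the published Gaussian theory applies to $Q$. The letter $C$ denotes a constant whose value may vary, and which never depends on $N$, $\epsilon$, $n$ or $w$.

\section{Proof of the main results}\label{sec:proof}

\subsection{Gaussian interpolation}

\begin{lemma}\label{lem:interpolation}
Let $Y$, $R$ and $\tau$ be integrable and satisfy \eqref{stein}. Let $Z$ be a centered Gaussian vector in $\R^n$ with covariance $T$. For $c_1,\dots,c_n\ge0$, put $\Phi(y)=\exp(-\sum_ac_ae^{\gamma y_a})$. Then
\[
|\E\Phi(Y)-\E\Phi(Z)|\le\gamma\,\E\max_a|R_a|+\gamma^2\,\E\max_{a,b}|\tau_{ab}-T_{ab}| .
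\]
\end{lemma}

\begin{proof}
Write $S_a=c_ae^{\gamma y_a}$ and $S=\sum_aS_a$. Then $\partial_a\Phi=-\gamma S_ae^{-S}$ and $\partial_a\partial_b\Phi=\gamma^2(S_aS_b-\1_{a=b}S_a)e^{-S}$, so that
\begin{equation}\label{derivatives}
\sum_a|\partial_a\Phi|=\gamma Se^{-S}\le\gamma,\qquad
\sum_{a,b}|\partial_a\partial_b\Phi|\le\gamma^2(S^2+S)e^{-S}\le2\gamma^2 .
\end{equation}
Take $Z$ independent of $(Y,R,\tau)$ and let $W_t=Y\sin t+Z\cos t$. Using \eqref{stein} conditionally on $Z$, and Gaussian integration by parts conditionally on $Y$, we get
\begin{align*}
\frac d{dt}\E\Phi(W_t)
&=\sum_a\E\big[(Y_a\cos t-Z_a\sin t)\,\partial_a\Phi(W_t)\big]\\
&=-\cos t\sum_a\E\big[R_a\,\partial_a\Phi(W_t)\big]
+\sin t\cos t\sum_{a,b}\E\big[(\tau_{ab}-T_{ab})\,\partial_a\partial_b\Phi(W_t)\big].
\end{align*}
Now apply \eqref{derivatives} and integrate over $0\le t\le\pi/2$.
\end{proof}

\subsection{Periodization and covariances}

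Put $L=N^\alpha$ and $\delta=\epsilon/L$, so that $\eta=(\log N)^2\big((N\delta)^{-1}+L^{-1}\big)$. The left side of \eqref{comparison} is at most $1$. In proving it we may therefore assume that $\delta\ge1/N$, and that $N$ is so large that $\ell\le L$ and $K\subset[-L/2,L/2]$. Define
\[
h_u=\chi_u*\phi_\epsilon,\qquad f_u(\theta)=\sum_{m\in\Z}h_u\big(L(\theta+2\pi m)\big).
\]

\begin{lemma}\label{lem:periodic}
We have $f_u\in\Cl(A,\delta)$, with $A$ depending only on $\phi$. Moreover, for $u,v\in K$,
\begin{align}
|\overline X_{N,\epsilon}(u)-\xi(f_u)|&\le CD/L,\label{per1}\\
|\langle f_u,f_v\rangle-Q_\epsilon(u-v)|&\le C/L^2,\label{per2}\\
|\Var X_{N,\epsilon}(u)-Q_\epsilon(0)|&\le C\eta.\label{per3}
\end{align}
\end{lemma}

\begin{proof}
Since $h_u'(x)=\pi\phi_\epsilon(x-u+\ell/2)-\pi\phi_\epsilon(x-u-\ell/2)$, we have for $r=1,2,3$,
\[
\|f_u^{(r)}\|_1\le L^{r-1}\|h_u^{(r)}\|_{L^1(\R)}\le2\pi\delta^{1-r}\|\phi^{(r-1)}\|_{L^1(\R)} .
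\]
This is the first claim. Next, $\overline X_{N,\epsilon}(u)=\xi(h_u(L\,\cdot))$ is the contribution of the term $m=0$ to $\xi(f_u)$. By \eqref{koksma} and \eqref{mollifier}, the other terms contribute at most $D\int_{|x|>\pi L}|h_u'|\le CD/L$. This proves \eqref{per1}.

With the convention $\F h(\kappa)=\int_\R h(x)e^{-i\kappa x}dx$, we have
\begin{equation}\label{fourier}
\F\chi_u(\kappa)=2\pi e^{-i\kappa u}\,\frac{\sin(\kappa\ell/2)}\kappa,\qquad
\F Q(\kappa)=2\pi\,\frac{\sin^2(\kappa\ell/2)}{|\kappa|}.
\end{equation}
As $\hat f_u(k)=\F h_u(k/L)/(2\pi L)$, Poisson summation gives
\[
\langle f_u,f_v\rangle=\frac1{2\pi L}\sum_{k\in\Z}\F Q_\epsilon(k/L)\,e^{-ik(u-v)/L}
=\sum_{m\in\Z}Q_\epsilon(u-v+2\pi Lm).
\]
The function $Q(x)=\frac12\log|1-\ell^2/x^2|$ is integrable, and $|Q(x)|\le\ell^2/x^2$ for $|x|\ge2\ell$. By \eqref{mollifier}, $\psi_\epsilon(x)\le C\epsilon/x^2$. Hence, for $|x|\ge4\ell$,
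\[
|Q_\epsilon(x)|\le\sup_{|y|\ge|x|/2}|Q(y)|+\|Q\|_{L^1(\R)}\sup_{|y|\ge|x|/2}\psi_\epsilon(y)\le C/x^2 .
\]
This justifies the summation. It also bounds the sum of the terms $m\ne0$ by $C/L^2$, which is \eqref{per2}.

Finally, $|\xi(f_u)|\le AD$ by \eqref{koksma}, so \eqref{per1} gives $|\Var X_{N,\epsilon}(u)-\Var\xi(f_u)|\le C\,\E D^2/L$. Together with Proposition~\ref{prop:cue}(i), (ii) and \eqref{per2}, this yields \eqref{per3}.
\end{proof}

\subsection{Convergence of the multiplicative chaos measure}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Let $Y(u)=\xi(f_u)$, which is continuous in $u$ because $f_u=f_0(\cdot-u/L)$. For a finite positive measure $\sigma$ on $K$, put $\Phi_\sigma(y)=\exp(-\int e^{\gamma y(u)}\sigma(du))$. If $\sigma$ has finite support, then Lemma~\ref{lem:interpolation}, Proposition~\ref{prop:cue}(i), (iii) and \eqref{per2} show that
\begin{equation}\label{key}
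|\E\Phi_\sigma(Y)-\E\Phi_\sigma(G_\epsilon)|\le C\,\frac{\E D^2+(\log N)\,\E D}{N\delta}+\frac C{L^2}\le C\eta .
\end{equation}
The constant does not depend on $\sigma$, and both fields are continuous. By weak approximation and bounded convergence, \eqref{key} holds for every $\sigma$.

Choose $\sigma(du)=e^{-\gamma^2Q_\epsilon(0)/2}w(u)\,du$. Then $e^{-\nu^\gamma_\epsilon(w)}=\Phi_\sigma(G_\epsilon)$ and $e^{-\mu^\gamma_{N,\epsilon}(w)}=\Phi_\sigma(Y+V)$, where
\[
V(u)=\overline X_{N,\epsilon}(u)-Y(u)-\frac\gamma2\big(\Var X_{N,\epsilon}(u)-Q_\epsilon(0)\big).
\]
Since $s\mapsto\exp(-e^s)$ is $1$-Lipschitz, $|\Phi_\sigma(Y+V)-\Phi_\sigma(Y)|\le\gamma\sup_K|V|$. By \eqref{per1} and \eqref{per3}, the expectation of this bound is at most $C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $w_\pm$ be the positive and negative parts of $w$, and let $s,t\ge0$. By \eqref{scale}, $\eta\to0$. Theorems~\ref{th:comparison} and~\ref{th:gauss}, applied to $sw_++tw_-$, give
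\[
\E\exp\big(-s\mu^\gamma_{N,\epsilon_N}(w_+)-t\mu^\gamma_{N,\epsilon_N}(w_-)\big)\longrightarrow
\E\exp\big(-s\nu^\gamma(w_+)-t\nu^\gamma(w_-)\big).
\]
By the continuity theorem for Laplace transforms, the pair $\mu^\gamma_{N,\epsilon_N}(w_\pm)$ converges jointly in distribution to $\nu^\gamma(w_\pm)$. It remains to take the difference.
\end{proof}

\begin{remark}[The critical case]\label{rk:critical}
\rm Let $\phi\in C_c^\infty(\R)$. For a Gaussian field on an interval whose covariance is $-\log|u-v|$ plus a smooth function, the mollified chaos at $\gamma=\sqrt2$, multiplied by $\sqrt{\log(1/\epsilon)}$, converges vaguely in probability to a non-trivial measure \cite[Section~5]{JSW19}. This applies to $G$ on every interval shorter than $\ell$. By a partition of unity, $\sqrt{\log(1/\epsilon)}\,\nu_\epsilon^{\sqrt2}(w)$ converges in probability to a limit $\nu^{\rm crit}(w)$ for every $w\in C_c(\R)$. Repeating the last proof with $\sqrt{\log(1/\epsilon_N)}\,w$ in place of $w$, we find that
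\[
\sqrt{\log(1/\epsilon_N)}\;\mu^{\sqrt2}_{N,\epsilon_N}(w)\Rightarrow\nu^{\rm crit}(w)
\]
whenever $\epsilon_N\to0$ and \eqref{scale} holds.
\end{remark}

\section{Gaussian approximation for the CUE}\label{sec:cue}

In this section we prove Proposition~\ref{prop:cue}. We start from Weyl's formula: in the variables $z_j=e^{i\theta_j}$, the eigenangles have a density proportional to $\Delta=\prod_{j<m}|z_j-z_m|^2$. We note that every $f\in\Cl(A,\delta)$ satisfies
\begin{equation}\label{norms}
\|f'\|_2^2\le\|f'\|_1\|f''\|_1\le\frac{A^2}\delta,\qquad
\sum_{k\ne0}|\hat f(k)|\le A\sum_{k\ne0}\min\Big(\frac1{|k|},\frac N{k^2}\Big)\le CA\log N .
\end{equation}
The first bound holds because $f'$ vanishes somewhere, and the second uses $\delta\ge1/N$.

\subsection{Variance and discrepancy}

Heine's identity states that $\E\prod_jg(\theta_j)=\det T_N(g)$ for bounded $g$, where $T_N(g)=(\hat g(j-m))_{j,m=1}^N$. Taking $g=e^{tf}$ with $f$ real and bounded, and expanding to second order in $t$, we obtain the classical formula
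\begin{equation}\label{variance}
\Var\xi(f)=\tr T_N(f^2)-\tr\big[T_N(f)^2\big]=\sum_{k\in\Z}\min(|k|,N)\,|\hat f(k)|^2 .
\end{equation}
Thus $0\le\langle f,f\rangle-\Var\xi(f)\le N^{-1}\sum_kk^2|\hat f(k)|^2$, and (ii) follows from \eqref{norms}.

Let $I$ be an arc. The matrix $T_N(\1_I)$ has its eigenvalues in $[0,1]$. Heine's identity with $g=1+(z-1)\1_I$ therefore shows that the number of eigenangles in $I$ is distributed as a sum of independent Bernoulli variables. Its variance is at most $1+\log N$, by \eqref{variance} and the bound $|\widehat{\1_I}(k)|\le1/(\pi|k|)$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we get
\[
\E e^{\pm\xi(I)}\le e^{\Var\xi(I)}\le eN .
\]
Now $D\le1+\max_{1\le m\le N}|\xi(I_m)|$, where $I_m=[-\pi,-\pi+2\pi m/N)$. Hence $\E e^D\le2e^2N^2$ and $\mathbb P(D>x)\le2e^2N^2e^{-x}$, which implies (i).

\subsection{The loop equation}

For $k\ge1$, let $p_k=\sum_jz_j^k$ and $q_k=\sum_{l=1}^{k-1}p_lp_{k-l}$. We have $\partial_{\theta_j}\log\Delta=i\sum_{m\ne j}\frac{z_j+z_m}{z_j-z_m}$. Symmetrizing in $j$ and $m$ gives
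\[
\frac1\Delta\sum_j\partial_{\theta_j}(z_j^k\Delta)
=\frac i2\sum_{j,m=1}^N(z_j+z_m)\frac{z_j^k-z_m^k}{z_j-z_m}
=i(Np_k+q_k),
\]
where the terms with $j=m$ are defined by continuity and account for the derivatives of $z_j^k$. Integrating by parts, we find for every real $C^1$ function $F$ on the torus that
\[
\E\big[(Np_k+q_k)F\big]=\E\sum_jiz_j^k\,\partial_{\theta_j}F .
\]
Let $f\in\Cl(A,\delta)$. Multiply this identity by $2\hat f(k)/N$, sum over $k\ge1$ and take real parts. The sums converge absolutely, since $\hat f(k)=O(k^{-3})$ and $|q_k|\le kN^2$. The result is
\begin{equation}\label{loop}
\E\big[(\xi(f)+R(f))F\big]=\frac1N\,\E\sum_j\tilde f(\theta_j)\,\partial_{\theta_j}F,
\end{equation}
where
\[
R(f)=\frac2N\re\sum_{k\ge1}\hat f(k)q_k,\qquad
\tilde f(\theta)=\sum_{k\ne0}i\sgn(k)\hat f(k)e^{ik\theta}.
\]
With $f=f_a$ and $F=\Psi(Y)$, equation \eqref{loop} is exactly \eqref{stein}, for
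\[
R_a=R(f_a),\qquad\tau_{ab}=\frac1N\sum_j\tilde f_a(\theta_j)f_b'(\theta_j).
\]
It remains to estimate these two quantities.

\medskip\noindent\emph{The matrix $\tau$.}
By Parseval's identity, $\frac1{2\pi}\int\tilde f_af_b'=\langle f_a,f_b\rangle$. Hence $\tau_{ab}-\langle f_a,f_b\rangle=\xi(\tilde f_af_b')/N$. Since $\|\tilde f_a'\|_2=\|f_a'\|_2$, the bounds \eqref{koksma} and \eqref{norms} give
\[
\big|\tau_{ab}-\langle f_a,f_b\rangle\big|
\le\frac DN\Big(\|f_a'\|_2\|f_b'\|_2+\|\tilde f_a\|_\infty\|f_b''\|_1\Big)
\le\frac{CD\log N}{N\delta}.
\]

\medskip\noindent\emph{The remainder $R$.}
For $|z|<1$ we have $\sum_kq_kz^k=s(z)^2$, where $s(z)=\sum_{k\ge1}p_kz^k=\int\frac{ze^{i\theta}}{1-ze^{i\theta}}\,\xi(d\theta)$. If $|z|=e^{-t}$, then by \eqref{koksma},
\[
|s(z)|\le D\int_{-\pi}^\pi\frac{|z|\,d\theta}{|1-ze^{i\theta}|^2}=\frac{\pi D}{\sinh t}\le\frac{\pi D}t .
\]
Let $g=-if'-2\delta f''+i\delta^2f'''$, so that $\hat g(k)=k(1+\delta k)^2\hat f(k)$ and $\|g\|_1\le4A$. For every $t>0$,
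\[
\Big|\sum_{k\ge1}\hat g(k)q_ke^{-kt}\Big|
=\Big|\frac1{2\pi}\int_{-\pi}^\pi g(\theta)\,s(e^{-t-i\theta})^2\,d\theta\Big|
\le\frac{2\pi AD^2}{t^2}.
\]
To pass from $g$ back to $f$, we integrate against the function $\rho(x)=1-(1+x)e^{-x}\ge0$. It satisfies
\[
\int_0^\infty\rho(t/\delta)e^{-kt}\,dt=\frac1{k(1+\delta k)^2},\qquad
\int_0^\infty\rho(t/\delta)\,\frac{dt}{t^2}=\frac1\delta .
\]
By Fubini's theorem,
\[
|R(f)|\le\frac2N\Big|\int_0^\infty\rho(t/\delta)\sum_{k\ge1}\hat g(k)q_ke^{-kt}\,dt\Big|\le\frac{4\pi AD^2}{N\delta}.
\]
This proves (iii) and completes the proof of Proposition~\ref{prop:cue}.\qed

\appendix
\section{Gaussian multiplicative chaos for the kernel $Q$}\label{app}

This appendix involves no random matrices. It checks that Theorem~\ref{th:gauss} is a special case of the following published result.

\medskip\noindent
\emph{Shamov's approximation theorem} \cite[Sections~1.3 and~3.3]{Sha16}. Let $W$ be a white noise on a Hilbert space $H$, and let $\Lambda_n,\Lambda:H\to L^2(K)$ be bounded operators with $\Lambda_n\to\Lambda$ strongly. Suppose that the Gaussian fields $\Lambda_nW$ are continuous, and that their covariance kernels converge in measure to that of $\Lambda W$, which lies in $L^2(K^2)$. Let $M_n$ be the normalized exponential of $\Lambda_nW$. If the masses $M_n(K)$ are uniformly integrable, then $\Lambda W$ has a GMC measure $M$, and $M_n(w)\to M(w)$ in $L^1(\mathbb P)$ for all $w\in L^1(K)$.

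\medskip
By \eqref{fourier}, $\F Q$ is bounded and non-negative. We may thus realize $G$ by applying the Fourier multiplier $(\F Q)^{1/2}$ to a white noise on $L^2(\R)$. Convolution with $\phi_\epsilon$ tends strongly to the identity on $L^2(\R)$, and $Q_\epsilon\to Q$ in $L^2(\R)$. So for the fields $\gamma G_\epsilon$ and $\gamma G$, only uniform integrability needs checking.

Let $r=\max(|x|,\epsilon)$ and $\log^+=\max(\log,0)$. Then
\[
Q(x-y)\le C+\log^+\frac1{|x-y|}\le C+\log^+\frac2r+\log^+\frac r{2|x-y|}.
\]
The last term has integral $r$ in $y$ and is supported on $|x-y|\le r/2$, where $\psi_\epsilon(y)\le C/r$ by \eqref{mollifier}. Integrating against $\psi_\epsilon(y)\,dy$, we obtain
\[
Q_\epsilon(x)\le C+\log^+\frac1r\le C'+\int_1^{1/\epsilon}e^{-t|x|}\,\frac{dt}t .
\]
The integral on the right is the covariance of one of Kahane's martingale approximations, whose total masses on $K$ are bounded in $L^p(\mathbb P)$ for $1<p<2/\gamma^2$; see \cite{Kah85} and \cite[Section~2]{RV14}. Adding $C'$ to the covariance multiplies these masses by an independent log-normal variable. By Kahane's convexity inequality, in the same references, the $p$-th moment of the mass increases with the covariance. Hence $\sup_{0<\epsilon\le1}\E[\nu^\gamma_\epsilon(K)^p]<\infty$, which gives uniform integrability.

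\begin{thebibliography}{99}
\small

\bibitem{Ber17} N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22, no.~27, 2017.

\bibitem{Cha05} S.~Chatterjee. An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424, 2005.

\bibitem{CFLW} T.~Claeys, B.~Fahs, G.~Lambert and C.~Webb. How much can the eigenvalues of a random Hermitian matrix fluctuate? \emph{Duke Math. J.} 170, 2021.

\bibitem{Ful12} J.~Fulman. Stein's method, heat kernel, and traces of powers of elements of compact Lie groups. \emph{Electron. J. Probab.} 17, 2012.

\bibitem{Joh98} K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 1998.

\bibitem{JS17} J.~Junnila and E.~Saksman. Uniqueness of critical Gaussian chaos. \emph{Electron. J. Probab.} 22, 2017.

\bibitem{JSW19} J.~Junnila, E.~Saksman and C.~Webb. Decompositions of log-correlated fields with applications. \emph{Ann. Appl. Probab.} 29, 2019.

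\bibitem{Kah85} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.

\bibitem{Koi19} Y.~Koike. Notes on the dimension dependence in high-dimensional central limit theorems for hyperrectangles. arXiv:1911.00160, 2019.

\bibitem{Lam21} G.~Lambert. Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications. \emph{Electron. J. Probab.} 26, 2021. arXiv:1902.06611.

\bibitem{LLW19} G.~Lambert, M.~Ledoux and C.~Webb. Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} 47, 2019.

\bibitem{LN24} G.~Lambert and J.~Najnudel. Subcritical multiplicative chaos and the characteristic polynomial of the C$\beta$E. arXiv:2407.19817, 2024.

\bibitem{LNPZ26} G.~Lambert, J.~Najnudel, E.~Paquette and O.~Zeitouni. The mass of the critical C$\beta$E chaos. arXiv:2611.38764, 2026.

\bibitem{LOS} G.~Lambert, D.~Ostrovsky and N.~Simm. Subcritical multiplicative chaos for regularized counting statistics from random matrix theory. \emph{Comm. Math. Phys.} 360, 1--54, 2018. arXiv:1612.02367.

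\bibitem{MM13} E.~Meckes and M.~Meckes. Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.} 18, 2013.

\bibitem{NSW20} M.~Nikula, E.~Saksman and C.~Webb. Multiplicative chaos and the characteristic polynomial of the CUE: the $L^1$-phase. \emph{Trans. Amer. Math. Soc.} 373, 2020.

\bibitem{NPV14} I.~Nourdin, G.~Peccati and F.~Viens. Comparison inequalities on Wiener space. \emph{Stochastic Process. Appl.} 124, 2014.

\bibitem{RV14} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11, 315--392, 2014.

\bibitem{RV10} R.~Robert and V.~Vargas. Gaussian multiplicative chaos revisited. \emph{Ann. Probab.} 38, 2010.

\bibitem{Sha16} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} 270, 3224--3261, 2016. arXiv:1407.4418.

\bibitem{Web15} C.~Webb. The characteristic polynomial of a random unitary matrix and Gaussian multiplicative chaos: the $L^2$-phase. \emph{Electron. J. Probab.} 20, 2015.

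\bibitem{Web16} C.~Webb. Linear statistics of the circular $\beta$-ensemble, Stein's method, and circular Dyson Brownian motion. \emph{Electron. J. Probab.} 21, 2016.

\end{thebibliography}
\end{document}
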